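\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title[Individual Betti numbers of random quadrics]{Random matrices and the individual Betti numbers of an intersection of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
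Fix $k\geq2$ and let $X_\R\subset\RP^{n-1}$ be cut out by $k$ independent Weyl distributed quadratic forms. We find the growth exponent of its mod $2$ Betti numbers in each degree $i=n/2+x\log n$:
$$\E\,|b_i(X_\R)-1|=n^{\frac{k-1-\pi^2x^2}{2}+o(1)}.$$
With probability tending to one, the same power gives the size of $b_i(X_\R)$ itself for $|x|<\sqrt{k-1}/\pi$, while $b_i(X_\R)=1$ beyond this threshold. This is a sharp Lefschetz theorem for random real quadrics. The proof compares the inertia index on the span of the forms with a logarithmically correlated Gaussian field, and turns the peaks of this field into cohomology classes.
\end{abstract}

\maketitle

\section{Introduction}

By Lefschetz's theorem, a smooth complete intersection $X_\C\subset\CP^{n-1}$ has the Betti numbers of a projective space in every degree but the middle one. For a fixed number $k\geq2$ of quadrics, the middle Betti number has order $n^{k-1}$. Nothing so rigid holds for the real part $X_\R$. Smith's inequality $b(X_\R)\leq b(X_\C)$ bounds the sum of its Betti numbers, but it does not say how much homology is usually present, or in which degrees. (Homology is taken with $\Z_2$ coefficients throughout.)

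To give a meaning to ``usually'' one draws the equations from the Weyl, or Kostlan, distribution. The expected volume and Euler characteristic of $X_\R$ are then known exactly \cite{ShSm,Bu}. For fixed dimension and growing degree, Gayet and Welschinger \cite{GW1,GW2} found the order of each expected Betti number of a hypersurface, after the work of Nazarov and Sodin \cite{NS} on nodal sets.

The opposite regime, with $k$ quadrics and $n\to\infty$, was opened by Lerario \cite{Le}, who proved that $\E b(X_\R)\sim n$ for $k=1,2$. A key quantity in his argument is the largest positive inertia index $\mu_W$ of a form in the span $W$ of the equations, for which he showed $\E\mu_W\sim n/2$. Lerario and Lundberg \cite{LL} obtained $\E b(X_\R)=n+2\sqrt{n/\pi}+O(n^c)$ for $k=2$ and every $c>0$. For all $k$, they showed that $\E b_i(X_\R)\to1$ when $i$ is at distance at least $n^c$ from $n/2$. They asked how the Betti numbers are distributed over the degrees, left the middle ones as an open problem, and predicted that these contribute a total of order $n^{(k-1)/2}$.

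We determine this distribution. The homology that does not come from $\RP^{n-1}$ occupies a window of logarithmic width, and inside the window every degree has its own exponent. Put
$$\varphi(x)=\frac{k-1-\pi^2x^2}{2},\qquad \gamma=\frac{\sqrt{k-1}}{\pi},$$
so that $\varphi(x)>0$ exactly when $|x|<\gamma$.

\begin{teo}\label{main}
Fix $k\geq2$. Let $X_\R\subset\RP^{n-1}$ be the intersection of $k$ independent Weyl distributed quadrics, and write each degree $0\leq i\leq n-1-k$ as $i=n/2+x\log n$.
\begin{enumerate}
\item Uniformly for $x$ in bounded sets, $\E\,|b_i(X_\R)-1|=n^{\varphi(x)+o(1)}$.
\item For every $\eps>0$, with probability tending to one, the following hold for all $i$ at once:
\begin{align*}
b_i(X_\R)=1\qquad&\text{if }|x|\geq\gamma+\eps,\\
n^{\varphi(x)-\eps}\leq b_i(X_\R)\leq n^{\varphi(x)+\eps}\qquad&\text{if }|x|\leq\gamma-\eps.
\end{align*}
\end{enumerate}
\end{teo}

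The edge of the window is set by the largest inertia index.

\begin{teo}\label{index}
For fixed $k\geq2$, the ratio $(\mu_W-n/2)/\log n$ tends to $\gamma$ in probability and in mean. For every $x\geq\gamma$,
$$\PP\{\mu_W\geq n/2+x\log n\}=n^{\varphi(x)+o(1)}.$$
\end{teo}

In the setting of \cite{Le} this gives a third term in the expansion of the total Betti number.

\begin{coro}\label{two}
For two quadrics,
$$\E b(X_\R)=n+\frac{2}{\sqrt\pi}\sqrt n-\Big(\frac4\pi+o(1)\Big)\log n.$$
\end{coro}

The value $\varphi(0)$ is the exponent predicted in \cite{LL}. We do not identify the factors $n^{o(1)}$, and $k$ is fixed throughout.

Here is the reason for the formula. The index of one matrix from the Gaussian Orthogonal Ensemble (GOE) fluctuates around $n/2$ with variance $\pi^{-2}\log n$, as follows from \cite{OR}. On the unit sphere of $W$ it changes over distances of order $n^{-1/2}$, so one expects about $n^{\varphi(x)}$ cells of that size on which it reaches $n/2+x\log n$.

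Two things have to be proved. First, the index must behave like a logarithmically correlated Gaussian field, down to events of polynomially small probability. Second, high values must produce homology which survives in the spectral sequence of Agrachev and Lerario \cite{AL}. For this we show that a peak of the index surrounded by a sufficiently deep moat gives a class, and that disjoint peaks give independent classes. Moats are plentiful because the maximum of such a field over a small cap exceeds its maximum over the boundary by a multiple of $\log n$.

Extreme values of characteristic polynomials and counting functions have been studied extensively since \cite{FHK}. See \cite{CFLW,BLZ} for one Hermitian or symmetric matrix, and \cite{BF} for unitary Brownian motion. Those results, in which the variable is the energy or the time, are not used here. We do borrow methods: the loop equation argument of \cite{BMP}, stochastic characteristics as in \cite{SW}, interpolation on Gaussian space as in \cite{NPV}, and the multiscale second moment method of \cite{Da,Ki}.

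Section 2 smooths the inertia index, and Section 3 contains the topology. Section 4 compares the smoothed index with a Gaussian field, whose peaks are counted in Section 5. The two theorems are proved in Section 6, and Section 7 treats two and three quadrics. The Appendix proves the local semicircle law that we need.

\section{Random quadratic forms and the inertia index}

After multiplication by a constant, the $k$ forms are $v\mapsto\langle v,H_\nu v\rangle$, where $H_1,\dots,H_k$ are independent GOE matrices of order $n$. We normalize the entries to have variance $1/n$ off the diagonal and $2/n$ on it. For $\omega$ in the sphere $S=S^{k-1}$ let $H(\omega)=\sum\omega_\nu H_\nu$; this is again a GOE matrix. Let $\iota^+(\omega)$ and $\iota^{\geq}(\omega)$ count its positive and its nonnegative eigenvalues, so that $\mu_W=\max_S\iota^+$.

We write $L=\log n$ and $\langle M\rangle=n^{-1}\tr M$, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. Constants $C$ do not depend on $n$, and $n$ is always large. For a GOE matrix $H$ let $s(z)=\langle(H-z)^{-1}\rangle$. Let $m(z)$ be the Stieltjes transform of the semicircle law, that is, the root of $m^2+zm+1=0$ in the upper half plane.

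\begin{lemma}\label{local}
If $\Imag z>0$ and $|\Real z|\leq\max(1,\Imag z)$, then for all $q\geq1$
$$\|s(z)-m(z)\|_q\leq\frac{C\sqrt q}{n\Imag z}.$$
\end{lemma}

This is the Gaussian case of the optimal local law of \cite{BMP}. Since we also use it for large $\Imag z$, a proof is given in the Appendix.

Set
$$\eta_*=\frac{L^{20}}n,\qquad a=\sqrt{1-\eta_*},\qquad\lambda_*=\frac{L^3}{n},$$
and define the smoothed index
$$F(\omega)=\frac1\pi\tr\arctan\frac{aH(\omega)}{\eta_*}.$$
It has mean zero because $H(\omega)$ and $-H(\omega)$ have the same law.

\begin{lemma}\label{good}
For every $A>0$ there are a constant $C$ and an event $\G$ of probability at least $1-n^{-A}$ on which $F$ is $Cn^2$-Lipschitz and the following hold for all $\omega\in S$.
\begin{enumerate}
\item[(a)] The transform $s$ of $H(\omega)$ satisfies $|s(z)-m(z)|\leq C\sqrt L/(n\Imag z)$ for $|\Real z|\leq1$ and $1/n\leq\Imag z\leq n$.
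\item[(b)] Both $\iota^+(\omega)$ and $\iota^\geq(\omega)$ are within $C\sqrt L\log L$ of $n/2+F(\omega)$. Also $|F(\omega)|\leq CL^{3/2}$.
\item[(c)] $H(\omega)$ has at most $n/2-L^2/4$ eigenvalues in $[\lambda_*,\infty)$, and at most $CL^3$ in $[-2\lambda_*,2\lambda_*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside an exponentially unlikely event, $\|H_\nu\|\leq3$ for all $\nu$. Then $F$ and $s-m$ are $Cn^2$-Lipschitz in the stated range. Lemma \ref{local} with $q$ of order $L$, Markov's inequality and a union bound over a net of mesh $n^{-5}$ give (a). The rest is deterministic.

Let $F_\eta=\pi^{-1}\tr\arctan(H(\omega)/\eta)$, so that $F=F_{\eta_*/a}$. We have $\partial_\eta F_\eta=-(n/\pi)\Real s(\im\eta)$ and $\Real m(\im\eta)=0$. Hence
$$|F_\eta-F_{\eta'}|\leq C\sqrt L\,|\log(\eta/\eta')|\qquad\text{for }\eta,\eta'\in[1/n,n].$$
Since $|F_n|\leq C$, this gives $|F|\leq CL^{3/2}$. Next, for real $t$,
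$$\Big|\mathbf 1_{t>0}-\frac12-\frac2\pi\arctan t+\frac1\pi\arctan\frac t2\Big|\leq\frac C{1+t^2},$$
because the terms of order $1/t$ cancel; the same holds with $\mathbf 1_{t\geq0}$. Take $t=n\lambda$ and sum over the eigenvalues $\lambda$. Each of the two indices is then within $C\Imag s(\im/n)\leq C\sqrt L$ of $n/2+2F_{1/n}-F_{2/n}$. This proves (b).

For (c), take $z=\lambda_*/2+\im L^2/n$, where $\Imag s(z)\geq1/2$. The eigenvalues outside $(0,\lambda_*)$ contribute at most $CL^{-1}\Imag s((1+\im)\lambda_*/2)=O(1/L)$ to $\Imag s(z)$, and each eigenvalue inside contributes at most $L^{-2}$. So at least $L^2/3$ eigenvalues lie in $(0,\lambda_*)$, and (b) gives the first claim. The second follows from $\Imag s(\im\lambda_*)\leq C$.
\end{proof}

\section{The cohomology of the complement}

Following the construction behind \cite{AL}, consider on $S\times\RP^{n-1}$
$$\Phi(\omega,[v])=\frac{\langle v,H(\omega)v\rangle}{|v|^2},\qquad B=\{\Phi\geq0\}.$$
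At each point, $\Phi$ and its gradient form a nondegenerate Gaussian vector. By Sard's theorem, almost surely $\Phi$ is a Morse function, $0$ is a regular value, and $X_\R$ is a smooth closed manifold of dimension $n-1-k$ (possibly empty). We assume these properties from now on. By a \emph{cap} we mean a closed geodesic ball of $S$, smaller than a hemisphere.

\begin{propo}\label{top}
The Betti numbers of $B$ have the following properties.
\begin{enumerate}
\item[(a)] $b_j(B)=b_{n-1-j}(\RP^{n-1},X_\R)$. For $0\leq i\leq n-2$ and $j=n-2-i$,
$$b_i(X_\R)\geq b_j(B)-1,\qquad|b_i(X_\R)-1|\leq b_j(B)+b_{j+1}(B).$$
\item[(b)] $b_j(B)$ is at most the number of critical points $(\omega,[v])$ of $\Phi$ whose value $\lambda$ is positive and such that $H(\omega)$ has at least $j-k+1$ eigenvalues larger than $\lambda$.
\item[(c)] $b_j(B)\geq1$ for $0\leq j<\mu_W$, and $b_j(B)=0$ for $j\geq\mu_W+k-1$.
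\item[(d)] Suppose there are $N$ disjoint caps $K$, each with $\max_K\iota^+\geq j+1$ and $\max_{\partial K}\iota^\geq\leq j-k$. Then $b_j(B)\geq N$.
\end{enumerate}
\end{propo}

\begin{proof}
(a) The manifold with boundary $B$ is homotopy equivalent to its interior. The interior is a bundle of open hemispheres over $\RP^{n-1}\setminus X_\R$. Duality in $\RP^{n-1}$ gives the first formula. The inequalities follow from the exact sequence
\begin{multline*}
H_{i+1}(\RP^{n-1})\to H_{i+1}(\RP^{n-1},X_\R)\to H_i(X_\R)\\
\to H_i(\RP^{n-1})\to H_i(\RP^{n-1},X_\R).
\end{multline*}

(b) By the Morse inequalities for $-\Phi$, the number $b_j(B)$ is at most the number of critical points with $\lambda>0$ at which the Hessian of $\Phi$ has $j$ positive eigenvalues. At such a point $v$ is an eigenvector of $H(\omega)$ with eigenvalue $\lambda$. In the directions of $\RP^{n-1}$ the Hessian is $2(H(\omega)-\lambda)$ restricted to $v^\perp$. These directions have codimension $k-1$, so this restriction has at least $j-k+1$ positive eigenvalues.

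(c) The second claim follows from (b), since $\lambda$ is one more positive eigenvalue. For the first, let $u$ be the pullback to $B$ of the generator of $H^1(\RP^{n-1})$, and let $\mathrm{pr}:B\to S$ be the projection. If $\iota^+(\omega)\geq j+1$, then $\mathrm{pr}^{-1}(\omega)$ contains a linear $\RP^j$, on which $u^j\neq0$.

(d) Write $B=B'\cup B''$, where $B'$ lies over the union of the caps and $B''$ over the closure of its complement.The fibre $\mathrm{pr}^{-1}(\omega)$ retracts onto a projective space of dimension $\iota^\geq(\omega)-1$, by shrinking the component of $v$ in the negative eigenspace. Thus $B'\cap B''$ maps properly to a union of $(k-2)$-spheres, and the fibres have no cohomology above degree $j-k-1$. The Leray spectral sequence gives $H^j(B'\cap B'')=0$.

By Mayer--Vietoris, $H^j(B)$ surjects onto $H^j(B')=\bigoplus_KH^j(\mathrm{pr}^{-1}K)$. Each summand contains the nonzero class $u^j$.
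\end{proof}

\section{Comparison with a Gaussian field}

Let $Z$ be the smooth centered Gaussian field on $S$ with covariance
\begin{equation}\label{cov}
\E Z(\omega)Z(\omega')=\frac2{\pi^2}\artanh\big(a^2\,\omega\cdot\omega'\big).
\end{equation}
It exists because the Taylor coefficients of $\artanh$ are nonnegative. We show that $F$ can be replaced by $Z$ in a strong sense. The key fact is that the gradients of $F$ at two points have an almost deterministic scalar product.

\begin{lemma}\label{resolvents}
Let $0<|c|\leq a^2$. Let $M/a$ and $M'/a$ be GOE matrices such that $M'-(c/a^2)M$ is a multiple of a GOE matrix independent of $M$. Put $J=\eta_*(M^2+\eta_*^2)^{-1}$ and $J'=\eta_*(M'^2+\eta_*^2)^{-1}$. Then for $1\leq q\leq n\eta_*$,
$$\big\|(1-c^2)\langle JJ'\rangle-1\big\|_q\leq C\sqrt{\frac q{n\eta_*}}.$$
\end{lemma}

\begin{proof}
Let $\tau_0=c^2/a^2$. We realize $M'$ as the value at time $a^2$ of a symmetric matrix Brownian motion $M_\tau$, started at time $\tau_0$ from $(c/a^2)M$. It is normalized so that each $M_\tau/\sqrt\tau$ is a GOE matrix. Put
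$$G_\tau=(M_\tau-\im(1-\tau))^{-1},\qquad T_\tau=\langle J\Imag G_\tau\rangle>0,$$
so that $T_{a^2}=\langle JJ'\rangle$. We show that $T$ hardly moves, and then compute $T_{\tau_0}$.

\emph{Step 1.} Since $m(\im(1-\tau)/\sqrt\tau)=\im\sqrt\tau$, Lemma \ref{local} gives
\begin{equation}\label{char}
\|\langle G_\tau\rangle-\im\|_q\leq\frac{C\sqrt q}{n(1-\tau)}.
\end{equation}
It\^o's formula reads
$$dG=-G\,dM\,G+\big((\langle G\rangle-\im)G^2+n^{-1}G^3\big)d\tau.$$
Now $J$ is positive and $GG^*=\Imag G/(1-\tau)$. Working in an eigenbasis of $M_\tau$, we get $|\langle JG^2\rangle|\leq T/(1-\tau)$ and $|\langle JG^3\rangle|\leq T/(1-\tau)^2$. The quadratic variation of $T$ grows at a rate of at most
$$\frac2{n^3}\tr(JGG^*JGG^*)\leq\frac2{n^3}\big(\tr JGG^*\big)^2=\frac{2T^2}{n(1-\tau)^2}.$$
Hence $\log(T_{a^2}/T_{\tau_0})$ is the sum of a martingale with quadratic variation at most $2/(n\eta_*)$ and of a term bounded by
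$$\int_{\tau_0}^{a^2}\Big(\frac{|\langle G_\tau\rangle-\im|}{1-\tau}+\frac2{n(1-\tau)^2}\Big)d\tau.$$
By \eqref{char} and Minkowski's inequality, $\|\log(T_{a^2}/T_{\tau_0})\|_q\leq C\sqrt{q/(n\eta_*)}$ for all $q$. It follows that $\|T_{a^2}/T_{\tau_0}-1\|_{2q}\leq C\sqrt{q/(n\eta_*)}$ for $q\leq n\eta_*$.

\emph{Step 2.} Put $H=M/a$ and $a_0=|c|/a\leq a$. Put also $\eta=1/a-a$ and $\eta_0=1/a_0-a_0\geq\eta$. Then
$$T_{\tau_0}=\frac{\eta\eta_0}{aa_0}\big\langle(H^2+\eta^2)^{-1}(H^2+\eta_0^2)^{-1}\big\rangle.$$
Replace the spectral measure of $H$ by the semicircle law $\sigma$. Partial fractions, with $m(\im\eta)=\im a$ and $m(\im\eta_0)=\im a_0$, turn the right side into
$$\frac1{aa_0}\cdot\frac{\eta_0a-\eta a_0}{\eta_0^2-\eta^2}=\frac1{1-a^2a_0^2}=\frac1{1-c^2};$$
the case $a_0=a$ follows by continuity.

To bound the error of this replacement, note that $(t^2+\eta^2)^{-1}(t^2+\eta_0^2)^{-1}$ is the average of $(t^2+w)^{-2}$ over $w\in[\eta^2,\eta_0^2]$. Let
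$$\psi(w)=\langle(H^2+w)^{-1}\rangle-\int(t^2+w)^{-1}d\sigma(t).$$
Lemma \ref{local}, applied at $z=\im\sqrt w$ and at $-\bar z$, gives $\|\psi(w)\|_q\leq C\sqrt q/(n|w|)$ for $|\arg w|\leq\pi/6$. By Cauchy's formula, $\|\psi'(w)\|_q\leq C\sqrt q/(nw^2)$ for $w>0$. On the other hand, $\int(t^2+w)^{-2}d\sigma\geq C^{-1}w^{-2}\min(1,\sqrt w)$. Therefore
$$\|(1-c^2)T_{\tau_0}-1\|_{2q}\leq\frac{C\sqrt q}{n\eta_*}.$$
The Cauchy--Schwarz inequality combines the two steps.
\end{proof}

For a smooth function $\Theta$ on $\R^N$, put $|\Theta|_1=\sup\sum_j|\partial_j\Theta|$ and $|\Theta|_2=\sup\sum_{j,l}|\partial_j\partial_l\Theta|$.

\begin{teo}\label{compare}
Let $\omega_1,\dots,\omega_N\in S$ with $N\leq n^{C}$, and regard $F$ and $Z$ as the vectors of their values at these points. If $|\Theta|_1\leq L$ and $|\Theta|_2\leq L^4$, then for every $t\in\R$
$$\PP\{\Theta(F)\geq t-1\}\geq\big(1-O(1/L)\big)\PP\{\Theta(Z)\geq t+1\}-O(2^{-L^2}).$$
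The same holds with $F$ and $Z$ exchanged.
\end{teo}

\begin{proof}
Let $\xi$ be the standard Gaussian vector of normalized entries of $H_1,\dots,H_k$. Let $\xi^u=u\xi+\sqrt{1-u^2}\,\xi'$, with $\xi'$ an independent copy. We use the classical identity
$$\operatorname{Cov}(f(\xi),g(\xi))=\int_0^1\E\,\nabla f(\xi)\cdot\nabla g(\xi^u)\,du.$$
Define
$$\Gamma_{jl}=\int_0^1\nabla F_j(\xi)\cdot\nabla F_l(\xi^u)\,du,$$
where $F_j=F(\omega_j)$, and let $C_{jl}$ be the covariance matrix of $Z$.

The differential of $\tr\arctan(M/\eta_*)$ is $\tr(J\,dM)$. So, with $c_0=a^2\omega_j\cdot\omega_l$, the integrand equals $(2c_0/\pi^2)\langle JJ'\rangle$, where $J,J'$ are as in Lemma \ref{resolvents} with $c=uc_0$. Since
$$\frac2{\pi^2}\int_0^1\frac{c_0\,du}{1-u^2c_0^2}=C_{jl}=O(L),$$
that lemma, with $q=L^2$, gives $\|\Gamma_{jl}-C_{jl}\|_q\leq CL^{-8}$. As $N^{2/q}$ is bounded, also $\|D\|_q\leq CL^{-8}$, where $D=\max_{j,l}|\Gamma_{jl}-C_{jl}|$.

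Let $\Psi=(1+e^{-L^2(\Theta-t)})^{-1}$. The first two derivatives of the logistic function are bounded in modulus by the function itself. Hence $\sum_{j,l}|\partial_j\partial_l\Psi|\leq2L^6\Psi$ pointwise.

Take $Z$ independent of $(\xi,\xi')$, and set $y(r)=\E\Psi(\sqrt rF+\sqrt{1-r}Z)$. The covariance identity for $F$ and Gaussian integration by parts for $Z$ give
$$y'(r)=\frac12\sum_{j,l}\E\big[(\Gamma_{jl}-C_{jl})\,\partial_j\partial_l\Psi\big].$$
Since $0<\Psi\leq1$, H\"older's inequality yields
$$|y'|\leq L^6\,\E[D\Psi]\leq CL^{-2}y^{1-1/q}.$$
Thus $|y(1)^{1/q}-y(0)^{1/q}|\leq CL^{-2}/q$. Consequently, either $y(0)$ and $y(1)$ are both smaller than $2^{-q}$, or their ratio is $1+O(L^{-2})$. Finally,
$$(1-e^{-L^2})\mathbf 1_{\Theta\geq t+1}\leq\Psi\leq\mathbf 1_{\Theta\geq t-1}+e^{-L^2},$$
which gives both assertions.
\end{proof}

Put $\ell=\log(1/\eta_*)$, so that $\ell/L\to1$. The variance of $Z(\omega)$ is $\ell/\pi^2+O(1)$. Theorem \ref{compare} with $N=1$ and $\Theta$ the identity, together with Lemma \ref{good}(b), gives for fixed $\omega$
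\begin{equation}\label{tail}
\PP\{\iota^+(\omega)\geq n/2+xL\}\leq n^{-\pi^2x^2/2+o(1)},
\end{equation}
uniformly for $x$ in bounded subsets of $[0,\infty)$.

\section{The peaks of the Gaussian field}

For $0\leq\alpha\leq1$, let $Z_\alpha$ have covariance \eqref{cov} with $1-\eta_*^\alpha$ in place of $a^2$. Thus $Z_0=0$ and $Z_1=Z$. The Taylor coefficients of this covariance increase with $\alpha$. So, for finitely many values of $\alpha$, we can construct these fields with independent increments $Z_{\alpha,\beta}=Z_\beta-Z_\alpha$.

Put $r_\alpha=e^{-\alpha\ell/2}$ and $\Lambda=\ell^{1/4}$. For fixed $\alpha<\beta$ and points $\omega,\omega'$ at distance $\theta\leq1$, the explicit covariance gives
\begin{gather}
\operatorname{Var}Z_{\alpha,\beta}(\omega)=(\beta-\alpha)\ell/\pi^2+O(1),\label{var}\\
0\leq\E Z_{\alpha,\beta}(\omega)Z_{\alpha,\beta}(\omega')\leq Cr_\alpha^2/\theta^2,\label{decay}\\
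\E\big(Z_{\alpha,\beta}(\omega)-Z_{\alpha,\beta}(\omega')\big)^2\leq C\theta^2/r_\beta^2.\label{smooth}
\end{gather}
By \eqref{smooth} and the Dudley and Borell inequalities \cite{AT}, the oscillation of $Z_{\alpha,\beta}$ on a ball of radius $4\Lambda r_\beta$ has mean $O(\Lambda)$ and a Gaussian tail at scale $\Lambda$. Polynomially many such balls cover $S$. Hence, outside an event of probability $\exp(-\ell^{6/5})$,
\begin{equation}\label{osc}
|Z_{\alpha,\beta}(\omega)-Z_{\alpha,\beta}(\omega')|\leq\ell^{9/10}\qquad\text{whenever }\theta\leq\Lambda r_\beta.
\end{equation}

\begin{lemma}\label{thick}
Fix $0\leq\alpha<\beta\leq1$, $x\in\R$ and $\delta>0$. Let $\mathcal T$ be a maximal $4\Lambda r_\beta$-separated subset of a cap of radius $r_\alpha/2$. Let $N$ be the number of $\omega\in\mathcal T$ with
$$|Z_{\alpha,\beta}(\omega)-x(\beta-\alpha)\ell|\leq\delta\ell.$$
If $\varphi(x)>0$, then $N\geq e^{(\beta-\alpha)\varphi(x)\ell-o(\ell)}$ with probability tending to one. If $\varphi(x)\leq0$, then $\PP\{N\geq1\}\geq e^{(\beta-\alpha)\varphi(x)\ell-o(\ell)}$.
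\end{lemma}

\begin{proof}
Choose an integer $M\geq2$ such that $\Delta=(\beta-\alpha)/M$ satisfies $|x|\Delta<\delta$. Put $\alpha_h=\alpha+h\Delta$. Call $\omega\in\mathcal T$ \emph{regular} if
$$Z_{\alpha_h,\alpha_{h+1}}(\omega)\in[x\Delta\ell,\,x\Delta\ell+1]\qquad\text{for }h=1,\dots,M-1,$$
and let $N'$ count the regular points. These $M-1$ conditions are independent. By \eqref{var}, each has probability $pe^{o(\ell)}$, where $p=e^{-\pi^2x^2\Delta\ell/2}$. With $b=e^{(k-1)\Delta\ell/2}$ we have $bp=e^{\Delta\varphi(x)\ell}$ and
$$|\mathcal T|=b^Me^{o(\ell)},\qquad\E N'=b\,(bp)^{M-1}e^{o(\ell)}.$$

Suppose two points are at distance at least $\Lambda r_{\alpha_h}$. By \eqref{decay}, each increment of index $h$ or higher has covariance $O(\Lambda^{-2})$ at the two points. Its variance has order $\ell$ and the prescribed values are $O(\ell)$. So on the relevant square the joint density is $1+o(1)$ times the product of the marginal densities.

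It follows that the pairs at distance at least $\Lambda r_{\alpha_1}$ contribute at most $(1+o(1))(\E N')^2$ to $\E N'^2$. For $2\leq h\leq M$, each point has at most $Cb^{M-h+1}$ neighbours at a distance in $[\Lambda r_{\alpha_h},\Lambda r_{\alpha_{h-1}})$. For such a pair we keep the conditions of index less than $h$ at one point only. Adding the diagonal, we obtain
$$\E N'^2\leq(1+o(1))(\E N')^2+\E N'\Big(1+e^{o(\ell)}\sum_{h=2}^Mb\,(bp)^{M-h}\Big).$$

If $\varphi(x)>0$, the right side is $(1+o(1))(\E N')^2$, and $N'\geq\E N'/2$ with probability tending to one. If $\varphi(x)\leq0$, it is at most $be^{o(\ell)}\E N'$, and so
$$\PP\{N'\geq1\}\geq\frac{(\E N')^2}{\E N'^2}\geq(bp)^{M-1}e^{-o(\ell)}.$$
These are the required bounds for $N'$.

The remaining increment $Z_{\alpha_0,\alpha_1}$ is independent of the regular set. At any given point its modulus is at most $\ell^{2/3}$ with probability $1-o(1)$. By Markov's inequality, this holds at half of the regular points or more, with conditional probability $1-o(1)$. Those points are counted by $N$.
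\end{proof}

Say that a cap $K$ is an \emph{$(x,g)$-peak} of a function $f$ if
$$\max_Kf\geq(x+g)\ell\qquad\text{and}\qquad\max_{\partial K}f\leq(x-g)\ell.$$

\begin{propo}\label{peaks}
Let $x\geq0$ and $\delta>0$. There are $g\in(0,\delta)$ and deterministic families $\mathcal K_n$ of at most $n^k$ disjoint caps such that the number $N$ of $(x,5g)$-peaks of $Z$ in $\mathcal K_n$ satisfies
\begin{align*}
\PP\{N\geq n^{\varphi(x)-\delta}\}&\to1&&\text{if }x<\gamma,\\
\PP\{N\geq30\}&\geq n^{\varphi(x)-\delta}&&\text{if }x\geq\gamma.
\end{align*}
\end{propo}

\begin{proof}
Let $\gamma'=\sqrt{k-2}/\pi<\gamma$. For small $\eps>0$ put
$$\alpha=1-\eps,\qquad g=\frac{\eps(\gamma-\gamma')}{12},\qquad x'=\frac{x-\eps(\gamma+\gamma')/2}{\alpha}.$$
Then $\alpha x'+\eps\gamma=x+6g$ and $\alpha x'+\eps\gamma'=x-6g$. If $x\geq\gamma$, then $x'>\gamma$. Fix $\eps$ so small that $g<\delta$, that $|\alpha\varphi(x')-\varphi(x)|<\delta/2$, and that $|x'|<\gamma$ in case $x<\gamma$.

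Apply Lemma \ref{thick} to $Z_{0,\alpha}$, with slope $x'$ and tolerance $g/3$, and call the points that it counts \emph{selected}. Within distance $\Lambda r_\alpha$ of each point of $\mathcal T$ place $60$ disjoint caps of radius $r_\alpha/2$. All these caps together form $\mathcal K_n$. By \eqref{osc}, on the caps attached to a selected point we have
$$|Z_{0,\alpha}-\alpha x'\ell|\leq(g/3+o(1))\ell.$$

Now fix one cap $K$ and consider the independent field $Z_{\alpha,1}$. With probability $1-o(1)$,
\begin{equation}\label{inout}
\max_KZ_{\alpha,1}\geq(\eps\gamma-g/3)\ell,\qquad\max_{\partial K}Z_{\alpha,1}\leq(\eps\gamma'+g/3)\ell.
\end{equation}
The first bound is Lemma \ref{thick}, with a slope slightly below $\gamma$ and a small tolerance. For the second, cover $\partial K$ by $Ce^{(k-2)\eps\ell/2}$ balls of radius $r_1$ and use \eqref{var}, a union bound and \eqref{osc}.

Condition on $Z_{0,\alpha}$. By Markov's inequality, with probability $1-o(1)$ at least half of the caps attached to selected points satisfy \eqref{inout}. Each of these is an $(x,5g)$-peak of $Z$. So $N$ is at least $30$ times the number of selected points, and Lemma \ref{thick} gives both statements.
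\end{proof}

\section{The Betti numbers of the intersection of $k$ quadrics}

We first transfer the peaks from $Z$ to the inertia index.

\begin{propo}\label{lower}
Let $x\geq0$ and $\delta>0$. There is $g\in(0,\delta)$ with the following properties, where $I$ denotes the set of integers $j$ with $|j-n/2-xL|\leq gL/2$.
\begin{enumerate}
\item[(a)] If $x<\gamma$, then with probability tending to one $\mu_W\geq n/2+xL$ and $b_j(B)\geq n^{\varphi(x)-2\delta}$ for all $j\in I$.
\item[(b)] If $x\geq\gamma$, then with probability at least $n^{\varphi(x)-2\delta}$ we have $\mu_W\geq n/2+xL$ and $b_j(B)\geq3$ for all $j\in I$.
\end{enumerate}
\end{propo}

\begin{proof}
In case (a) we may assume $\delta<\varphi(x)$. Take $g$ and $\mathcal K_n$ from Proposition \ref{peaks}. For each $K\in\mathcal K_n$ choose $n^{-3}$-nets $K^\sharp\subset K$ and $\partial K^\sharp\subset\partial K$ of polynomial size. For a function $f$ on the union of the nets put
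$$d_K(f)=\min\Big\{0,\ \max_{K^\sharp}f-(x+4g)\ell,\ (x-4g)\ell-\max_{\partial K^\sharp}f\Big\}.$$
By \eqref{osc}, outside an event of probability $\exp(-\ell^{6/5})$, every $(x,5g)$-peak of $Z$ has $d_K(Z)=0$.

We smooth $d_K$ by replacing each $\max_hf_h$ with $\beta^{-1}\log\sum_he^{\beta f_h}$, where $\beta=L^2$, and the minimum likewise. If $|f_h|_1\leq1$ and $|f_h|_2\leq R$ for all $h$, such a soft maximum has $|\cdot|_1\leq1$ and $|\cdot|_2\leq R+2\beta$. The resulting function $\tilde d_K$ therefore satisfies
$$|\tilde d_K-d_K|\leq C/L,\qquad|\tilde d_K|_1\leq1,\qquad|\tilde d_K|_2\leq4L^2.$$
Hence Theorem \ref{compare} applies to
$$\Theta=\log\sum_{K\in\mathcal K_n}e^{\sqrt L\,\tilde d_K}.$$

Let $N_0=n^{\varphi(x)-\delta}$ in case (a) and $N_0=30$ in case (b). If $Z$ has at least $N_0$ peaks, then $\Theta(Z)\geq\log N_0-o(1)$. By Proposition \ref{peaks} and Theorem \ref{compare}, the event
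$$\Theta(F)\geq\log N_0-2.1$$
has probability $1-o(1)$ in case (a), and at least $n^{\varphi(x)-\delta}/2$ in case (b).

In the sum defining $\Theta(F)$, each cap contributes at most $1+o(1)$. The caps with $d_K(F)<-g\ell$ contribute $o(1)$ in total. Since $e^{-2.1}>1/10$, on the above event at least $N_0/10$ caps have $d_K(F)\geq-g\ell$.

Intersect with the event $\G$ of Lemma \ref{good}, for $A$ large. Then these caps are $(x,2g)$-peaks of both $\iota^+-n/2$ and $\iota^\geq-n/2$. As $\ell/L\to1$, they satisfy the hypothesis of Proposition \ref{top}(d) for every $j\in I$, and each contains a point with $\iota^+\geq n/2+xL$.
\end{proof}

The upper bound comes from counting critical points. As in \cite{ABC}, the Kac--Rice formula is converted into a statement about the eigenvalues of one GOE matrix.

\begin{propo}\label{upper}
For every $x_0>0$, uniformly over the integers $j=n/2+xL$ with $n/2-1\leq j\leq n/2+x_0L$,
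$$\E b_j(B)\leq n^{\varphi(x)+o(1)}.$$
\end{propo}

\begin{proof}
By Proposition \ref{top}(a) and Smith's inequality, $b(B)\leq n+b(X_\C)\leq Cn^{k-1}$. For $A$ large, the complement of $\G$ therefore contributes a negligible amount.

At a critical point $(\omega,[v])$ with value $\lambda$, let $H'$ be the restriction of $H(\omega)$ to $v^\perp$. Put $z=\lambda+\im/n$ and $\hat s=n^{-1}\tr(H'-z)^{-1}$. Let $\iota^+(H')$ be the number of positive eigenvalues of $H'$. On $\G$, Proposition \ref{top}(b) and Lemma \ref{good}(a),(c) show that $b_j(B)$ is at most the number $\mathcal N$ of critical points satisfying
\begin{equation}\label{marks}
0<\lambda\leq\lambda_*,\qquad|\hat s|\leq C\sqrt L,\qquad\iota^+(H')\geq j-k+1.
\end{equation}
Here we used that deleting the eigenvalue $\lambda$ changes $s(z)$ by a term of modulus one.

By invariance, we can evaluate the Kac--Rice density \cite{AW} at the point where $\omega$ and $v$ are the first coordinate vectors. There $\lambda=(H_1)_{11}$, with the density $p$ of a centered Gaussian of variance $2/n$, and $H'$ is the lower right minor of $H_1$. The gradient consists of twice the rest of the first column of $H_1$, and of the numbers $(H_\nu)_{11}$, $\nu\geq2$. The Hessian is
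$$\mathcal H=\begin{pmatrix}2(H'-\lambda)&2V\\2V^T&-\lambda I_{k-1}\end{pmatrix},$$
where $V$ is an $(n-1)\times(k-1)$ matrix of independent centered Gaussians of variance $1/n$. The gradient, $\lambda$, $H'$ and $V$ are independent.

Let $c_n$ be the volume of $\RP^{n-1}$ times the density at zero of the first part of the gradient. Then
\begin{equation}\label{KR}
\E\mathcal N=c_n\operatorname{Vol}(S)\Big(\frac n{4\pi}\Big)^{\frac{k-1}2}\int p(\lambda)\,\E\big[|\det\mathcal H|\,\mathbf 1_{\eqref{marks}}\big]d\lambda.
\end{equation}
The same formula for the Rayleigh quotient of a single GOE matrix $H$ reads
\begin{equation}\label{KRone}
\E\sum_{\lambda\in\operatorname{spec}H}\psi(\lambda,H')=c_n\int p(\lambda)\,\E\big[|\det2(H'-\lambda)|\,\psi(\lambda,H')\big]d\lambda,
\end{equation}
for any nonnegative function $\psi$ of $\lambda$ and of the spectrum of $H'$.

We compare the two determinants. If $M$ and $P$ are real symmetric and $P\geq0$, then $|\det M|\leq|\det(M-\im P)|$. For $P>0$ this follows by diagonalizing $P^{-1/2}MP^{-1/2}$, and the general case is a limit. Hence
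$$|\det\mathcal H|\leq|\det2(H'-z)|\cdot\big|\det\big(\lambda I+2V^T(H'-z)^{-1}V\big)\big|.$$
Given $H'$ and $\lambda$, the entries of $V^T(H'-z)^{-1}V$ are quadratic Gaussian polynomials, with mean of modulus at most $|\hat s|$ and variance at most $C\Imag\hat s$. Under \eqref{marks}, the last determinant thus has expectation at most $CL^{(k-1)/2}$ with respect to $V$.

Next, for real $d$,
$$\log|d-\im|\leq\frac12\int_{-1}^1\log|d-t|\,dt+\frac C{1+d^2}.$$
Sum this over $d=n(\lambda'-\lambda)$, for $\lambda'\in\operatorname{spec}H'$. The error terms add up to $C\Imag\hat s\leq C\sqrt L$. By Jensen's inequality,
$$|\det(H'-z)|\leq e^{C\sqrt L}\,\frac12\int_{-1}^1|\det(H'-\lambda-t/n)|\,dt.$$

Insert these bounds in \eqref{KR}, drop the condition on $\hat s$, and use $p(\lambda)\leq2p(\lambda+t/n)$. By \eqref{KRone},
$$\E\mathcal N\leq n^{\frac{k-1}2+o(1)}\,\E\Big[\#\big(\operatorname{spec}H\cap[-2\lambda_*,2\lambda_*]\big)\,\mathbf 1_{\iota^+(H)\geq j-k+1}\Big].$$
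By Lemma \ref{good}(c) and \eqref{tail}, the last expectation is at most
$$CL^3n^{-\pi^2x^2/2+o(1)}+n^{1-A}.$$
Taking $A$ large completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
By Proposition \ref{top}(c), $\PP\{\mu_W>j\}\leq\E b_j(B)$. So Proposition \ref{upper} gives
$$\PP\{\mu_W\geq n/2+xL\}\leq n^{\varphi(x)+o(1)}\qquad\text{for every }x>0.$$
Proposition \ref{lower}(b) gives the matching lower bound for $x\geq\gamma$. With Proposition \ref{lower}(a), we also obtain convergence in probability.

On $\G$ we have $|\mu_W-n/2|\leq CL^{3/2}$, and always $0\leq\mu_W\leq n$. The event $\mu_W\geq n/2+(\gamma+1)L$ has polynomially small probability, so it contributes $o(1)$ to $\E|\mu_W-n/2|$. Almost surely $\mu_W\geq n/2$, because $\iota^+(\omega)+\iota^+(-\omega)=n$ when $H(\omega)$ is invertible. Convergence in mean follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
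Poincar\'e duality gives $b_i(X_\R)=b_{n-1-k-i}(X_\R)$, and this symmetry replaces $x$ by $-x+O(1/L)$. So we may assume $i\leq(n-1-k)/2$. Then $j=n-2-i$ satisfies $j\geq n/2-1$ and $j=n/2+|x|L+O(1)$.

Propositions \ref{top}(a) and \ref{upper} give the upper bound in (1). The upper bound in (2) follows from Markov's inequality and a union bound over the $O(L)$ degrees involved.

By Theorem \ref{index}, $\mu_W\leq n/2+(\gamma+\eps/2)L$ with probability tending to one. On this event, Proposition \ref{top}(a),(c) gives $b_i(X_\R)=1$ whenever $|x|\geq\gamma+\eps$.

For the lower bounds, fix $\delta>0$ and a compact interval of values of $|x|$. Each point of it has a neighbourhood, of radius less than $\delta$, on which Proposition \ref{lower} applies. Finitely many of these neighbourhoods cover the interval. For those centered below $\gamma$, part (a) of that proposition and $b_i(X_\R)\geq b_j(B)-1$ give the lower bounds in both (1) and (2); here the tolerance in Proposition \ref{lower} is taken smaller than both $\delta$ and a third of the value of $\varphi$ at the center. For those centered at a point $x_1\geq\gamma$, part (b) gives $b_i(X_\R)\geq2$ with probability at least $n^{\varphi(x_1)-2\delta}$. Since $\varphi$ is continuous and $\delta$ is arbitrary, the proof is complete.
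\end{proof}

\begin{remark}
The proof shows that, with probability tending to one, the inclusion induces isomorphisms $H_i(X_\R)\to H_i(\RP^{n-1})$ for all $i\leq n/2-(\gamma+\eps)\log n$. By Theorem \ref{main}, the constant $\gamma$ in this statement cannot be decreased.
\end{remark}

\section{Two and three quadrics}

Let $\Sigma_W=\{\omega\in S:\det H(\omega)=0\}$.

\begin{proof}[Proof of Corollary \ref{two}]
For $k=2$ the set $\Sigma_W$ is almost surely finite, and by \cite[Section 5]{Le}
$$b(X_\R)=3n-4\mu_W+\tfrac12\#\Sigma_W+O(1),$$
with an absolute constant in the error.

Let $\rho_n(0)$ be the mean density of the eigenvalues of a GOE matrix at the origin. It equals $n/\pi+O(1)$; see \cite{FFG}. As $\omega$ moves along the circle, the derivative of an eigenvalue of $H(\omega)$ is, given $H(\omega)$, a centered Gaussian of variance $2/n$. By the Kac--Rice formula,
$$\tfrac12\E\#\Sigma_W=\pi\rho_n(0)\cdot\frac2{\sqrt{\pi n}}=\frac2{\sqrt\pi}\sqrt n+o(1).$$
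Theorem \ref{index} gives $\E\mu_W=n/2+(1/\pi+o(1))\log n$, and the formula follows.
\end{proof}

\begin{remark}
For $k=3$ the set $\Sigma_W$ is almost surely a smooth curve, and the index changes by one across each of its components. So at least $2\mu_W-n$ components separate a point of maximal index from its antipode. By Theorem \ref{index}, with probability tending to one, the random determinantal curve $\{\det H(\omega)=0\}\subset\RP^2$ of degree $n$ contains a nest of at least $(\sqrt2/\pi-o(1))\log n$ ovals.
\end{remark}

\section*{Appendix: the local semicircle law}

We prove Lemma \ref{local} by the method of \cite{BMP}. It suffices to bound the $L^{2q}$ norm for integers $q\geq1$. Let $\eta=\Imag z$ and
$$R=s^2+zs+1=(s-m)(s-1/m).$$
In the stated range of $z$ we have $|m|\leq1$ and $\Imag m\geq|m|/C$. Since $\Imag s>0$, it follows that $|s-1/m|\geq1/(C|m|)$, and hence $|s-m|\leq C|s-1/m|$. Therefore
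\begin{equation}\label{stab}
|s-m|\leq C\min(|R|,|R|^{1/2}),\qquad|s|^2+|s|\,|2s+z|\leq C(1+|R|).
\end{equation}

The eigenvalues have density proportional to $\prod_{j<l}|\lambda_j-\lambda_l|\,e^{-n\sum\lambda_l^2/4}$. Integration by parts along the vector field $\sum_l(\lambda_l-z)^{-1}\partial_l$ gives, for a bounded smooth function $\Psi$ with bounded derivatives,
$$\E\Big[\Big(R+\frac{s'(z)}n\Big)\Psi\Big]=\frac2{n^2}\,\E\sum_l\frac{\partial_l\Psi}{\lambda_l-z}.$$
Take $\Psi=R^{q-1}\bar R^q$. We have
$$|s'|\leq\frac{|s|}\eta,\qquad|\partial_l\Psi|\leq\frac{2q|R|^{2q-2}|2s+z|}{n|\lambda_l-z|^2},\qquad\sum_l\frac1{|\lambda_l-z|^3}\leq\frac{n|s|}{\eta^2}.$$
Consequently
$$\E|R|^{2q}\leq\frac{\E\big[|R|^{2q-1}|s|\big]}{n\eta}+\frac{4q\,\E\big[|R|^{2q-2}|s|\,|2s+z|\big]}{(n\eta)^2}.$$
Put $y=\|R\|_{2q}$ and $\eps=\sqrt q/(n\eta)$. By \eqref{stab} and H\"older's inequality,
$$y^2\leq C\eps y\sqrt{1+y}+C\eps^2(1+y),$$
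so $y\leq C(\eps+\eps^2)$. Using \eqref{stab} once more, $\|s-m\|_{2q}\leq C\min(y,\sqrt y)\leq C\eps$.\qed

\end{document}
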